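\documentclass[11pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathcal F}
\newcommand{\EE}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\om}{\Omega}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\skw}{skew}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title[Sharp error estimates in pure traction problems]{Sharp error estimates between linear and finite elasticity in pure traction problems}
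\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We estimate the error made by linearizing a pure traction problem of finite elasticity with dead loads of size $h$. The estimates hold for every load with zero resultant, on every Lipschitz domain, and for stored energies with as little as linear growth. No convexity is assumed.

Under the coercivity and compatibility conditions of Maddalena, Percivale and Tomarelli, and for energies with locally Lipschitz second derivatives, the strains of almost minimizers converge in $L^2$ with order $h^\theta$, $0<\theta<1$, if and only if the gradient of the linear solution is in weak $L^{2+2\theta}$.

For H\"older continuous data global minimizers exist and the order is $h$. Existence may fail for square integrable loads. Without compatibility the rotation of the body may converge as slowly as $h^{1/3}$, even for smooth data.
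\end{abstract}

\maketitle
\tableofcontents

\noindent\textbf{AMS Classification Numbers (2020):} 49J45, 74B20, 74B15, 74G10.\\
\textbf{Key Words:} Pure traction problems, finite elasticity, linearization, convergence rates, geometric rigidity, global minimizers.

\section{Introduction}

Linear elasticity serves as an approximation of finite elasticity for small loads. To justify it one has to show that the nonlinear solutions converge to the linear ones, and then to say how large the error is. For Dirichlet and mixed conditions, convergence was proved by Dal Maso, Negri and Percivale \cite{DNP}, using the rigidity estimate of \cite{FJM}. Agostiniani, Dal Maso and DeSimone \cite{ADD} obtained strong convergence for energies with growth of order $p>1$. Here we study the size of the error in the \emph{pure traction problem}.

Let $\om\subset\R^N$ be the reference configuration and $\W$ the stored energy density. Under surface and body forces $hf$ and $hg$, the deformation $x+hv$ has the rescaled energy
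\[
\F_h(v)=\frac1{h^2}\int_\om\W(x,I+h\nabla v)\,dx-\LL(v),\qquad
\LL(v)=\int_{\partial\om}f\cdot v\,d\mathcal H^{N-1}+\int_\om g\cdot v\,dx .
\]
Its formal limit is
\[
\EE(v)=\frac12\int_\om\C\nabla v\cdot\nabla v\,dx-\LL(v),\qquad \C(x)=D^2\W(x,I).
\]
Maddalena, Percivale and Tomarelli \cite{MPT} assume that $\W\ge c|F^TF-I|^2$ and that the load is \emph{compatible}, a word in which we include equilibrium:
\begin{equation}\label{comp}
\LL(Zx+c)=0\quad\text{and}\quad \LL(Z^2x)<0\qquad\text{for all skew }Z\ne0,\ c\in\R^N .
\end{equation}
Their Theorems 2.2 and 4.1 show that $\inf\F_h\to\min\EE$, and that the linear strains of almost minimizers converge weakly in $L^2$ to the strain of a minimizer of $\EE$. The displacements themselves need not be bounded in $H^1$; see also \cite{MPT2}.

Maor and Mora \cite{MM} removed \eqref{comp}. They factor a rotation $R$ out of the deformation and introduce the set $\RR$ of \emph{optimal rotations}, on which the load does the most work. For almost minimizers they prove that $\dist(R,\RR)=o(\sqrt h)$, and that along subsequences the remaining displacement converges in $W^{1,q}$, $q<2$, to a solution of a rotated linear problem. Mainini and Percivale \cite{MP} obtained the same limit problem under growth of order $p>1$, and Mora and Riva \cite{MR} treated pressure loads. These theorems give no rate for the energy or for the displacement.

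The statement one would like is that, for small $h$, minimizers exist and are within $O(h)$ of the linear solutions. We prove it for compatible loads and H\"older continuous data. We show that it fails without either hypothesis, and we find the estimates that replace it.
\begin{enumerate}
\item Theorem \ref{main} gives explicit error bounds for the energy, the displacement and the rotation of every almost minimizer. It covers all loads with zero resultant and all growth exponents $1\le p\le2$. The endpoint $p=1$ cannot be lowered.
\item For compatible loads no rotation has to be factored out (Theorem \ref{thcomp}). Displacements whose energy is within $o(h)$ of the infimum converge strongly, up to translations, to one specific linear solution.
\item For the materials of \cite{MPT} with locally Lipschitz $D^2\W$, the rates $h^\theta$, $0<\theta<1$, are \emph{characterized} by the integrability of the linear solution (Theorem \ref{thiff}). For an isotropic homogeneous body in $\R^3$ with $L^2$ loads, the best general exponent is $1/2$ (Corollary \ref{cor3d}).
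\item For H\"older continuous data and small $h$, global minimizers exist for every load and are of class $C^{1,\alpha}$. Under \eqref{comp} the minimizer is unique up to translations (Theorem \ref{thexact}).
\end{enumerate}
Examples \ref{exh}--\ref{exno} show that the exponents are attained and that minimizers may fail to exist under the hypotheses of \cite{MPT}.

Several ingredients come from earlier work. Gloria and Neukamm \cite{GN} estimated the error in the minimal energy for Dirichlet-type problems by means of Meyers' estimate. Small smooth equilibria of the traction problem go back to Signorini and Stoppelli (see \cite{TN,Va}), and the reduction to a function on the rotation group is due to Chillingworth, Marsden and Wan \cite{CMW}. That theory is local, and does not compare the equilibria with arbitrary competitors. For the displacement problem, global minimality of the small solution was proved in various settings in \cite{Zh,Ma,NS}. Related uses of rigidity appear in \cite{CDKM} and in \cite{SS}, where the pure traction case is left aside. Our Lemma \ref{stab} is in the spirit of these papers. It requires only a Lipschitz comparison field, so it can be applied to a truncation of the linear solution when that solution is singular.

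\section{Notation and main result}

Let $\om\subset\R^N$, $N\ge2$, be a bounded connected open set with Lipschitz boundary. We write $A\cdot B=\tr(A^TB)$, $\E(v)=\sym\nabla v$ and $d(F)=\dist(F,SO(N))$. The mean value over $\om$ is $\langle\cdot\rangle$, and $\|\cdot\|_r$ is the norm of $L^r(\om)$. Integrals with no indicated domain are over $\om$. We fix $p\in[1,2]$, with conjugate exponent $p'$, and set
\[
\psi(t)=\min\{t^2,t^p\},\qquad\text{so that}\qquad\psi(s+t)\le4\psi(s)+4\psi(t).
\]

The density $\W:\om\times\R^{N\times N}\to[0,+\infty]$ is Lebesgue$\,\times\,$Borel measurable. We assume that there are $c_0,C_0>0$ and $\rho\in(0,1]$ such that, for a.e.\ $x$,
\begin{gather}
\W(x,I)=0,\qquad \W(x,RF)=\W(x,F)\quad\text{for all }R\in SO(N)\text{ and all }F,\label{W1}\\
\W(x,F)\ge c_0\,\psi(d(F))\quad\text{for all }F,\label{W2}\\
\W(x,\cdot)\text{ is }C^2\text{ on }\{|F-I|\le\rho\},\text{ and }|D^2\W(x,\cdot)|\le C_0\text{ there}.\label{W3}
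\end{gather}
The densities of \cite{MPT} satisfy these conditions with $p=2$. The value $+\infty$ for $\det F\le0$ is allowed. As usual, it follows that $D\W(x,I)=0$, that $\C$ vanishes on skew matrices, and that $\C A\cdot A\ge2c_0|\sym A|^2$.

The load is any continuous linear functional on $W^{1,p}(\om;\R^N)$ that vanishes on constants:
\begin{equation}\label{load}
\LL(v)=\int S\cdot\nabla v\,dx,\qquad S\in L^{p'}(\om;\R^{N\times N}).
\end{equation}
For $p=2$ this includes all $f\in L^2(\partial\om)$ and $g\in L^2(\om)$ with zero resultant. The functional $\F_h$ is defined on $W^{1,p}(\om;\R^N)$. Conditions \eqref{W1}--\eqref{load} are assumed throughout.

Following \cite{MM}, we introduce the optimal rotations:
\[
\ell=\max_{Q\in SO(N)}\LL(Qx-x),\qquad P(Q)=\ell-\LL(Qx-x),\qquad \RR=\{Q\in SO(N):P(Q)=0\}.
\]
Let $X^r$ be the space of $u\in W^{1,r}(\om;\R^N)$ with $\langle u\rangle=0$ and $\langle\nabla u\rangle$ symmetric. For a matrix $Q$, let $u_Q$ be the minimizer over $X^2$ of
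\[
\EE_Q(u)=\frac12\int\C\nabla u\cdot\nabla u\,dx-\LL(Qu),
\]
and set
\[
m(Q)=\EE_Q(u_Q),\qquad m_*=\min_\RR m,\qquad \RR_*=\{Q\in\RR:m(Q)=m_*\}.
\]
The field $u_Q$ is linear in $Q$, so $m$ is a quadratic form. If $Q\in\RR$, then $\LL(QZx)=0$ for skew $Z$. Hence $u_Q$ solves the linear traction problem
\begin{equation}\label{EL}
\int\C\nabla u_Q\cdot\nabla\varphi\,dx=\LL(Q\varphi)\qquad\text{for all }\varphi\in H^1(\om;\R^N).
\end{equation}
Since $\RR$ is a compact algebraic set, the \L ojasiewicz inequality \cite[Corollary 2.6.7]{BCR} gives $k\ge2$ and $c>0$ such that
\begin{equation}\label{loj}
m(Q)-m_*\ge c\,\dist(Q,\RR_*)^k\qquad\text{for all }Q\in\RR .
\end{equation}

The error depends on the function $G=\max_{Q\in\RR}|\nabla u_Q|\in L^2(\om)$ and on the modulus
\[
\sigma(x,t)=\min\{t,1\}+\sup_{0<|A|\le\rho}\min\Big\{1,\frac t{|A|}\Big\}\,|D^2\W(x,I+A)-\C(x)| .
\]
This modulus is bounded and nondecreasing in $t$, and it tends to $0$ with $t$ for a.e.\ $x$. It satisfies $\sigma(x,\lambda t)\le\lambda\sigma(x,t)$ for $\lambda\ge1$. Put $\tau_h=h^{p'-2}$ if $1<p<2$, and $\tau_h=0$ if $p=1$ or $p=2$. Define
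\[
a_h=h+\tau_h+\int\sigma(x,hG)\,G^2\,dx,\qquad
b_h=\Big(h^2+\tau_h+\int\sigma(x,hG)^2\,G^2\,dx\Big)^{1/2}.
\]
Then $h\le b_h$ and $b_h^2\le Ca_h$ for $h\le1$. By dominated convergence, $a_h,b_h\to0$ as $h\to0$.

\begin{definition}
We call $v$ a \emph{$\delta$-minimizer} if $\F_h(v)\le\inf\F_h+\delta$. A \emph{polar pair} $(R,u)$ of $v$ consists of a rotation $R$ nearest to $I+h\langle\nabla v\rangle$ and of the field $u$ with $\langle u\rangle=0$ such that
\[
x+hv=R(x+hu)+\text{const}.
\]
Since $R^T(I+h\langle\nabla v\rangle)$ is symmetric, $u\in X^p$.
\end{definition}

Our main result, proved in Section \ref{proofs}, is the following.

\begin{theorem}\label{main}
There are $h_0,C>0$, depending only on $\om,p,\W,\LL$, such that for $0<h<h_0$
\begin{equation}\label{m1}
\Big|\inf\F_h+\frac\ell h-m_*\Big|\le Ca_h .
\end{equation}
Moreover, let $0\le\delta\le1$, let $(R,u)$ be a polar pair of a $\delta$-minimizer, and let $\bar R$ be a point of $\RR$ nearest to $R$. Then
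\begin{align}
|R-\bar R|&\le C\big(h+\sqrt{h\delta}\big),\label{m2}\\
\|\nabla u-\nabla u_{\bar R}\|_p&\le C\big(b_h+\sqrt\delta\big),\label{m3}\\
\dist(\bar R,\RR_*)&\le C\big(b_h^{1/(k-1)}+\delta^{1/k}\big).\label{m4}
\end{align}
\end{theorem}

\begin{remark}\label{rates}
Suppose that
\begin{equation}\label{lip}
D^2\W(x,\cdot)\text{ is Lipschitz on }\{|F-I|\le\rho\},\text{ uniformly in }x.
\end{equation}
Then $\sigma(x,t)\le C\min\{t,1\}$. Recall that $G\in L^{q,\infty}$ means $|\{G>t\}|\le Ct^{-q}$. For $p=1$ or $p=2$, the layer cake formula gives
\begin{align*}
a_h&\le Ch^{q-2}&&\text{if }G\in L^{q,\infty},\ 2<q<3,& a_h&\le Ch\quad\text{if }G\in L^3,\\
b_h&\le Ch^{(q-2)/2}&&\text{if }G\in L^{q,\infty},\ 2<q<4,& b_h&\le Ch\quad\text{if }G\in L^4 .
\end{align*}
The same holds for $1<p<2$ when $p'$ is at least the integrability exponent assumed for $G$.
\end{remark}

\begin{remark}
Growth slower than linear is not admissible. If $\int\W(x,tI)\,dx=o(t)$ as $t\to\infty$ and $\LL(v)=\int\dv v\,dx$, then dilations show that $\inf\F_h=-\infty$ for every $h$.
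\end{remark}

\begin{remark}
For $N=2$ one can always take $k=2$. Indeed, as a function of the angle, $P$ is a constant plus a first harmonic, so $\RR$ is a point or all of $SO(2)$. Likewise $m$ is a constant plus a second harmonic. For $N=3$, Example \ref{exslow} has $k=4$ and attains \eqref{m4}. We do not determine the largest $k$ that can be needed when $N\ge3$.
\end{remark}

\section{Proofs}\label{proofs}

From now on $h$ is sufficiently small, and $c,C$ denote positive constants depending only on the data. We use three known results.

\smallskip
\noindent\textbf{Korn Inequality.} $\|u\|_{H^1}\le C\|\E(u)\|_2$ for all $u\in X^2$.

\smallskip
\noindent\textbf{Geometric Rigidity Inequality} \cite[Theorem 3.1]{FJM}. For every $y\in H^1(\om;\R^N)$ there is $Q\in SO(N)$ with $\|\nabla y-Q\|_2\le C\|d(\nabla y)\|_2$.

\smallskip
\noindent\textbf{Lipschitz Truncation} \cite[Proposition A.1]{FJM}. Let $1\le r<\infty$, $\varphi\in W^{1,r}(\om;\R^N)$ and $\lambda>0$. There is a Lipschitz map $\varphi^\lambda$ such that, with $C_T=C_T(\om,r)$,
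\begin{equation}\label{trunc}
|\nabla\varphi^\lambda|\le C_T\lambda,\qquad
\lambda^r|\{\varphi^\lambda\ne\varphi\}|+\|\nabla\varphi-\nabla\varphi^\lambda\|_r^r\le C_T\int_{\{|\nabla\varphi|>\lambda\}}|\nabla\varphi|^r\,dx .
\end{equation}

For $Q\in SO(N)$ and $z\in W^{1,p}$ we set
\begin{gather*}
I_h(z)=\frac1{h^2}\int\W(x,I+h\nabla z)\,dx,\qquad \Psi_h(z)=\frac1{h^2}\int\psi(h|\nabla z|)\,dx,\\
J_h(Q,z)=I_h(z)-\LL(Qz)+\frac{P(Q)}h .
\end{gather*}
By frame indifference, $J_h(Q,z)=\F_h(v)+\ell/h$ when $x+hv=Q(x+hz)+\text{const}$. So a polar pair of a $\delta$-minimizer satisfies
\begin{equation}\label{almost}
J_h(R,u)\le J_h(Q,z)+\delta\qquad\text{for all }Q,z .
\end{equation}
Split $\om$ according to whether $h|\nabla z|\le1$, and note that
\[
(h^{2-p}t)^{1/p}=(\sqrt t)^{2-2/p}(ht)^{2/p-1}\le\sqrt t+ht .
\]
This gives
\begin{equation}\label{norm}
\|\nabla z\|_p\le C\Psi_h(z)^{1/2}+h\Psi_h(z),\qquad \big\|\min\{|\nabla z|,1/h\}\big\|_2^2\le\Psi_h(z).
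\end{equation}

The first lemma is known for $p>1$ \cite{ADD}. The truncation argument also works for $p=1$.

\begin{lemma}\label{rig}
If $y\in W^{1,p}$ and $R$ is a rotation nearest to $\langle\nabla y\rangle$, then
\[
\int\psi(|\nabla y-R|)\,dx\le C\int\psi(d(\nabla y))\,dx .
\]
\end{lemma}

\begin{proof}
Let $D$ be the integral on the right, and let $\lambda=2\sqrt N$. If $|F|>\lambda$, then $|F|^p\le4\psi(d(F))$. So \eqref{trunc} with $r=p$ gives, for $z=y^\lambda$,
\[
|\{z\ne y\}|+\|\nabla y-\nabla z\|_p^p\le CD .
\]
Since $\nabla z$ is bounded and equals $\nabla y$ a.e.\ on $\{z=y\}$, we have $\|d(\nabla z)\|_2^2\le CD$. Hence $\|\nabla z-Q\|_2^2\le CD$ for some rotation $Q$, and therefore $\int\psi(|\nabla y-Q|)\,dx\le CD$.

The function $\psi$ is comparable to the convex function $t\mapsto\int_0^t\psi(s)s^{-1}ds$. By Jensen's inequality, $\psi(|\langle\nabla y\rangle-Q|)\le CD$. We conclude because $|R-Q|\le2|\langle\nabla y\rangle-Q|$.
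\end{proof}

The next lemma is a quantitative form of the description of $\RR$ in \cite[Section 4]{MM}. Put $M=\int S\,dx$, so that $\LL(Ax)=M\cdot A$.

\begin{lemma}\label{rot}
For $\bar R\in\RR$ and $Q\in SO(N)$,
\begin{equation}\label{Pform}
P(\bar RQ)=\bar R^TM\cdot(I-\sym Q),\qquad I-\sym Q=\tfrac12(Q-I)^T(Q-I).
\end{equation}
Moreover $P(R)\ge c\dist(R,\RR)^2$ for all $R\in SO(N)$.
\end{lemma}

\begin{proof}
Let $\bar M=\bar R^TM$. The function $P(\bar RQ)=\bar M\cdot(I-Q)$ is minimal at $Q=I$. Hence $\bar M$ is symmetric, which gives \eqref{Pform}, and $q(Z)=-\bar M\cdot Z^2$ is nonnegative on skew matrices.

In an orthonormal eigenbasis of $\bar M$, with eigenvalues $\mu_i$, we have $q(Z)=\sum_{i<j}(\mu_i+\mu_j)Z_{ij}^2$. Since $\bar M^2=M^TM$, the $\mu_i$ lie in a finite set independent of $\bar R$. Thus $q(Z)\ge c|Z|^2$ on $(\ker q)^\perp$, uniformly in $\bar R$. If $Z\in\ker q$, then $\bar MZ=-Z\bar M$. It follows that $\tr(\bar Me^{tZ})=\tr(e^{tZ/2}\bar Me^{tZ/2})=\tr\bar M$, so $\bar Re^{tZ}\in\RR$ for all $t$.

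Now let $\bar R$ be a point of $\RR$ nearest to $R$. Put $Q=\bar R^TR$, $s=|Q-I|$ and $Y=\skw Q$. For $Z\in\ker q$, the function $|Q-e^{tZ}|^2$ is minimal at $t=0$, so $Y\perp\ker q$. By \eqref{Pform}, $Q-I=Y+O(s^2)$ and $P(R)=\frac12q(Y)+O(s^3)$. This is at least $cs^2$ for small $s$. For $s$ bounded away from zero the claim follows by compactness.
\end{proof}

\begin{lemma}[a priori bounds]\label{apriori}
The infimum of $\F_h$ is finite. If $(R,u)$ is a polar pair of a $\delta$-minimizer with $\delta\le1$, then $\|\nabla u\|_p\le C$ and \eqref{m2} holds.
\end{lemma}

\begin{proof}
By \eqref{W2}, Lemma \ref{rig} and \eqref{norm}, every polar pair satisfies
\[
J_h(R,u)\ge c\Psi_h(u)-C\Psi_h(u)^{1/2}-Ch\Psi_h(u)\ge\tfrac c2\Psi_h(u)-C .
\]
So the infimum is finite. For a $\delta$-minimizer, $J_h(R,u)\le J_h(\bar R,0)+1=1$. This bounds $\Psi_h(u)$, and hence $\|\nabla u\|_p$. Finally, let $s=|R-\bar R|$. Lemma \ref{rot} and \eqref{almost} with $(Q,z)=(\bar R,u)$ give
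\[
cs^2/h\le P(R)/h\le\delta+\LL((R-\bar R)u)\le\delta+Cs,
\]
and \eqref{m2} follows.
\end{proof}

For $h|A|\le\rho$ set $r_h(x,A)=h^{-2}\W(x,I+hA)-\frac12\C A\cdot A$. Then
\begin{equation}\label{rem}
r_h(x,0)=0,\qquad |Dr_h(x,A)|\le\sigma(x,h|A|)\,|A| .
\end{equation}
We also write
\[
T_h(w)=h^{-1}D\W(x,I+h\nabla w)=\C\nabla w+Dr_h(x,\nabla w).
\]
The next lemma takes the place of convexity. The increment $\varphi$ may have arbitrarily large gradient.

\begin{lemma}[stability]\label{stab}
There are $c_1>0$ and $\kappa_0\in(0,\rho]$ with the following property. If $w$ is Lipschitz with $h|\nabla w|\le\kappa_0$, and $\varphi\in X^p$ satisfies $h|\langle\nabla\varphi\rangle|<1$, then
\begin{align*}
I_h(w+\varphi)\ge{}&I_h(w)+\int T_h(w)\cdot\nabla\varphi\,dx+c_1\Psi_h(\varphi)+H_h(w,\varphi)\\
&-C\int\sigma(x,h|\nabla w|)\min\{|\nabla w|,|\nabla\varphi|\}^2\,dx,
\end{align*}
where $H_h(w,\varphi)=\frac1{2h^2}\int_{\{h|\nabla\varphi|\ge1\}}\W(x,I+h\nabla w+h\nabla\varphi)\,dx\ge0$.
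\end{lemma}

\begin{proof}
Let $0<\eta<1$ and $\kappa_0=\rho\eta^2/2$. We omit $x$ from the notation. For $|A|\le\kappa_0$ and any $B$, put
\[
\Delta=\W(I+A+B)-\W(I+A)-D\W(I+A)\cdot B .
\]
We claim that, with $C$ independent of $\eta$,
\begin{equation}\label{point}
\begin{split}
\Delta\ge{}&\frac{c_0}8\psi(d(I+B))+\frac12\W(I+A+B)\mathbf 1_{\{|B|\ge1\}}\\
&-C\eta\,\psi(|B|)-\eta^{-3}\sigma(|A|)\min\{|A|,|B|\}^2 .
\end{split}
\end{equation}

Suppose first that $|A|\le\eta|B|$. Then $|A|^2\le|A||B|\le\eta\min\{|B|^2,|B|\}\le\eta\psi(|B|)$. The claim follows from the two inequalities
\begin{gather*}
\W(I+A)+|D\W(I+A)\cdot B|\le C_0(|A|^2+|A||B|),\\
\tfrac12\W(I+A+B)\ge\tfrac{c_0}8\psi(d(I+B))-\tfrac{c_0}2|A|^2 .
\end{gather*}

Suppose instead that $\eta|B|<|A|$. Then $|B|\le\eta/2$ and $|A|+|B|\le2|A|/\eta\le\rho$. Taylor's formula gives
\[
\Delta\ge\tfrac12\C B\cdot B-\tfrac12\sigma(2|A|/\eta)|B|^2\ge c_0|\sym B|^2-\eta^{-3}\sigma(|A|)\min\{|A|,|B|\}^2 .
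\]
Comparing $I+B$ with $e^{\skw B}$ shows that $d(I+B)\le|\sym B|+|B|^2$. Hence $|\sym B|^2\ge\frac12\psi(d(I+B))-\eta\psi(|B|)$, and \eqref{point} follows again.

Take $A=h\nabla w$ and $B=h\nabla\varphi$ in \eqref{point}, and integrate. The matrix $I+h\langle\nabla\varphi\rangle$ is symmetric and positive definite, so its nearest rotation is $I$. By Lemma \ref{rig},
\[
h^{-2}\int\psi(d(I+h\nabla\varphi))\,dx\ge c\Psi_h(\varphi).
\]
It remains to fix $\eta$ so small that the term $C\eta\Psi_h(\varphi)$ is absorbed.
\end{proof}

\begin{lemma}[comparison fields]\label{compar}
For each $Q\in\RR$ there is a Lipschitz field $w_Q\in X^2$, depending on $h$, with $h|\nabla w_Q|\le\kappa_0$ and with the following properties. Put $e_h(Q)=J_h(Q,w_Q)$. Then, for $Q,Q'\in\RR$,
\begin{gather}
\|\nabla w_Q-\nabla u_Q\|_2+\|\sigma(\cdot,h|\nabla w_Q|)\nabla w_Q\|_2\le Cb_h,\label{c1}\\
|e_h(Q)-m(Q)|\le Ca_h,\label{c2}\\
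|(e_h-m)(Q)-(e_h-m)(Q')|\le Cb_h\big(b_h+|Q-Q'|\big).\label{c3}
\end{gather}
Moreover, if $u$ is as in Lemma \ref{apriori} and $\varphi=u-w_Q$, then
\begin{equation}\label{c4}
J_h(Q,u)\ge e_h(Q)+c\Psi_h(\varphi)+H_h(w_Q,\varphi)-Cb_h^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\kappa\in(0,\kappa_0]$ be a constant to be fixed below. Apply \eqref{trunc} to $u_Q$ with $r=2$ and $\lambda=\kappa/(2C_Th)$. Subtract an infinitesimal rigid displacement from $u_Q^\lambda$ to obtain $w=w_Q\in X^2$. The gradient of that displacement is $\skw\langle\nabla u_Q^\lambda-\nabla u_Q\rangle$. Therefore $h|\nabla w|\le\kappa/2+Ch\le\kappa$, and
\[
\|\nabla w-\nabla u_Q\|_2^2\le C\int_{\{G>\lambda\}}G^2\,dx\le Cb_h^2,
\]
because $\sigma(x,hG)\ge\min\{h\lambda,1\}$ on $\{G>\lambda\}$. Distinguishing whether $|\nabla w|\le2|\nabla u_Q|$, we get for $j=1,2$
\begin{equation}\label{doub}
\sigma(x,h|\nabla w|)^j|\nabla w|^2\le16\,\sigma(x,hG)^jG^2+C|\nabla w-\nabla u_Q|^2 .
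\end{equation}
The case $j=2$ completes the proof of \eqref{c1}.

By \eqref{EL},
\[
e_h(Q)-m(Q)=\frac12\int\C\nabla(w-u_Q)\cdot\nabla(w-u_Q)\,dx+\int r_h(x,\nabla w)\,dx .
\]
The first term is $O(b_h^2)$. The second is $O(a_h)$ by \eqref{rem} and \eqref{doub} with $j=1$. This proves \eqref{c2}. For $w'=w_{Q'}$, \eqref{rem} gives
\[
|r_h(x,\nabla w)-r_h(x,\nabla w')|\le\big(\sigma(x,h|\nabla w|)|\nabla w|+\sigma(x,h|\nabla w'|)|\nabla w'|\big)|\nabla w-\nabla w'| .
\]
Since $\|\nabla w-\nabla w'\|_2\le C(b_h+|Q-Q'|)$, we obtain \eqref{c3}.

To prove \eqref{c4}, write $\Psi=\Psi_h(\varphi)$. Lemma \ref{stab} applies because $\|\nabla\varphi\|_p\le C$. Its last integrand is at most $\sigma(x,h|\nabla w|)|\nabla w|\min\{|\nabla\varphi|,1/h\}$. By \eqref{norm} and \eqref{c1}, the integral is at most $Cb_h\Psi^{1/2}$. It remains to estimate the residual
\[
\mathcal N(\varphi)=\int T_h(w)\cdot\nabla\varphi\,dx-\LL(Q\varphi).
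\]
For $\varphi_1\in H^1$, \eqref{EL}, \eqref{rem} and \eqref{c1} give
\[
|\mathcal N(\varphi_1)|\le\|T_h(w)-\C\nabla u_Q\|_2\|\nabla\varphi_1\|_2\le Cb_h\|\nabla\varphi_1\|_2 .
\]
If $p=2$, we take $\kappa=\kappa_0$ and $\varphi_1=\varphi$, and conclude by Young's inequality.

If $p<2$, let $\varphi_1=\varphi^{1/h}$ be the truncation with $r=p$, and let $\varphi_2=\varphi-\varphi_1$. The last integral in \eqref{trunc} is at most $h^{2-p}\Psi$. Hence
\[
|\{\varphi_2\ne0\}|\le Ch^2\Psi,\qquad\|\nabla\varphi_2\|_p^p\le Ch^{2-p}\Psi .
\]
H\"older's inequality and \eqref{norm} then give $\|\nabla\varphi_2\|_1\le Ch\Psi$ and $\|\nabla\varphi_1\|_2^2\le C\Psi$. These constants do not depend on $\kappa$. Since $|T_h(w)|\le C_0\kappa/h$, we can fix $\kappa$ so that
\[
\Big|\int T_h(w)\cdot\nabla\varphi_2\,dx\Big|\le\frac{c_1}4\Psi .
\]
Finally,
\[
|\LL(Q\varphi_2)|\le C(h^{2-p}\Psi)^{1/p}\le\frac{c_1}4\Psi+C\tau_h .
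\]
For $p>1$ this is Young's inequality, and for $p=1$ it holds because $h$ is small. Thus $|\mathcal N(\varphi)|\le\frac{c_1}2\Psi+Cb_h\Psi^{1/2}+Cb_h^2$, and \eqref{c4} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Estimate \eqref{m2} is in Lemma \ref{apriori}. With $s=|R-\bar R|$, it implies
\begin{equation}\label{s}
s+s^2/h\le C(h+\delta),\qquad s^2\le C(b_h^2+\delta).
\end{equation}
Let $w=w_{\bar R}$ and $\varphi=u-w$. We compare $u$ with $w$ at the same rotation $R$:
\[
J_h(R,u)-J_h(R,w)=J_h(\bar R,u)-e_h(\bar R)-\LL((R-\bar R)\varphi).
\]
The last term is at most $Cs\|\nabla\varphi\|_p$ in absolute value. By \eqref{c4}, \eqref{norm}, \eqref{s} and Young's inequality,
\[
J_h(R,u)\ge J_h(R,w)+c\Psi_h(\varphi)+H_h(w,\varphi)-C(b_h^2+\delta).
\]
Together with \eqref{almost}, this yields
\begin{gather}
\Psi_h(\varphi)+H_h(w,\varphi)\le C(b_h^2+\delta),\label{key}\\
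J_h(R,w)\le\inf J_h+C(b_h^2+\delta).\label{key2}
\end{gather}
Estimate \eqref{m3} follows from \eqref{key}, \eqref{norm} and \eqref{c1}.

By Lemma \ref{rot} and \eqref{c2},
\[
J_h(R,w)\ge e_h(\bar R)-Cs+cs^2/h\ge m_*-Ca_h .
\]
Using \eqref{key2} and letting $\delta\to0$, we get $\inf J_h\ge m_*-Ca_h$. Conversely, $\inf J_h\le e_h(Q)\le m_*+Ca_h$ for $Q\in\RR_*$. This proves \eqref{m1}.

Finally, let $R_*$ be a point of $\RR_*$ nearest to $\bar R$, and put $t=|\bar R-R_*|$. We move the deviation $Q=\bar R^TR$ from $\bar R$ to $R_*$. With $w'=w_{R_*}$,
\begin{align*}
J_h(R_*Q,w')-J_h(R,w)={}&e_h(R_*)-e_h(\bar R)+\frac{P(R_*Q)-P(\bar RQ)}h\\
&+\LL(\bar R(Q-I)w)-\LL(R_*(Q-I)w').
\end{align*}
The left side is at least $-C(b_h^2+\delta)$ by \eqref{key2}. The quotient is at most $Cts^2/h$ by \eqref{Pform}. The second line is at most $Cs(t+b_h)$ by \eqref{c1}. Using \eqref{loj}, \eqref{c3} and \eqref{s}, we obtain
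\[
ct^k\le m(\bar R)-m_*\le C(\delta+b_h^2+b_ht).
\]
Since $2/k\ge1/(k-1)$, this gives \eqref{m4}.
\end{proof}

\section{Limit problem and linear elasticity}

Suppose that \eqref{comp} holds. By the block normal form, every rotation $Q\ne I$ satisfies $\sym Q-I=Z^2$ for some skew $Z\ne0$. Hence, as observed in \cite{MM}, $\RR=\{I\}$. It follows that $\ell=0$, $m_*=\min\EE$ and $G=|\nabla u_I|$.

The form $\beta(Y,Z)=-\LL(YZx)$ is a scalar product on skew matrices. So there is exactly one skew $Z_0$ for which the minimizer $v_0=u_I+Z_0x$ of $\EE$ satisfies
\begin{equation}\label{signo}
\LL(Zv_0)=0\qquad\text{for all skew }Z .
\end{equation}
This is Signorini's compatibility condition (see \cite{TN}).

\begin{theorem}\label{thcomp}
Assume \eqref{comp}. For small $h$ we have $|\inf\F_h-\min\EE|\le Ca_h$, and every $\delta$-minimizer $v$ with $\delta\le1$ satisfies
\[
\|\E(v)-\E(v_0)\|_p\le C\big(b_h+\sqrt\delta\big),\qquad
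\|\nabla v-\nabla v_0\|_p\le C\big(b_h+\sqrt{\delta/h}\big).
\]
\end{theorem}

In particular, in the setting of \cite[Theorem 2.2]{MPT}, the strains of every minimizing sequence converge strongly and $\sqrt h\,\nabla v\to0$. If $\delta=o(h)$, the full gradients converge strongly.

\begin{proof}
The energy estimate is \eqref{m1}. Let $(R,u)$ be a polar pair of $v$. Then $\nabla v=(R-I)/h+R\nabla u$, so \eqref{Pform} and \eqref{s} give
\begin{equation}\label{Evu}
\|\E(v)-\E(u)\|_p\le C(h+\delta).
\end{equation}
The strain estimate now follows from \eqref{m3}.

For skew $Y$ put $\Phi_z(Y)=-\LL(e^Y(x+hz))$. This differs from $hJ_h(e^Y,z)$ by a term independent of $Y$. We have $D\Phi_0(0)=0$ and $D^2\Phi_0(0)=\beta$, and the derivatives of $\Phi_z-\Phi_0$ are locally $O(h\|\nabla z\|_p)$. So for bounded $\|\nabla z\|_p$ and small $h$, the function $\Phi_z$ is uniformly convex on a fixed ball around $0$.

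By \eqref{m2}, $R=e^Y$ with $|Y|\le C\sqrt h$. By \eqref{almost}, $\Phi_u(Y)\le\Phi_u(hZ_0)+h\delta$. Condition \eqref{signo} reads $\beta(Z,Z_0)=\LL(Zu_I)$, so
\[
D\Phi_u(hZ_0)[Z]=h\beta(Z,Z_0)-h\LL(Zu)+O(h^2|Z|)=h\LL(Z(u_I-u))+O(h^2|Z|).
\]
Uniform convexity and \eqref{m3} now give
\[
c|Y-hZ_0|^2\le h\delta+Ch(b_h+\sqrt\delta)|Y-hZ_0| .
\]
Hence $|Y-hZ_0|\le C(hb_h+\sqrt{h\delta})$. We conclude from the identity
\begin{equation}\label{ident}
\nabla v-\nabla v_0=\Big(\frac{e^Y-I}h-Z_0\Big)+(R-I)\nabla u+(\nabla u-\nabla u_I).\qedhere
\end{equation}
\end{proof}

The next theorem shows that the rates below $h$ are optimal for each individual material and load. Its growth hypothesis follows from the coercivity assumed in \cite{MPT}.

\begin{theorem}\label{thiff}
Let $p=2$ and $0<\theta<1$. Assume \eqref{comp}, \eqref{lip} and $\W(x,F)\ge c|F|^4-C$. The following are equivalent.
\begin{enumerate}
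\item[(a)] $\nabla v_0\in L^{2+2\theta,\infty}(\om)$.
\item[(b)] There is $C$ such that, for all small $h$, every $h^{2\theta}$-minimizer $v$ satisfies $\|\E(v)-\E(v_0)\|_2\le Ch^\theta$.
\item[(c)] There is $C$ such that, for all small $h$, some $h^{2\theta}$-minimizer $v$ satisfies this inequality.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{thcomp} and Remark \ref{rates} show that (a) implies (b). Clearly (b) implies (c).

Assume (c) for $0<h\le h_1$, and put
\[
\gamma(h)=\int\min\{h^2G^4,G^2\}\,dx,\qquad\text{so that}\qquad b_h^2\le C(h^2+\gamma(h)).
\]
Let $(R,u)$ be a polar pair of the field in (c). Korn's inequality and \eqref{Evu} give $\|\nabla u-\nabla u_I\|_2\le Ch^\theta$.

We next bound $\nabla u$ in $L^4$. Write $u=w+\varphi$ with $w=w_I$. Where $h|\nabla\varphi|<1$, we have $h^2|\nabla\varphi|^4\le|\nabla\varphi|^2$. Elsewhere the growth hypothesis gives
\[
h^4|\nabla\varphi|^4\le C\big(\W(x,I+h\nabla u)+h^2|\nabla\varphi|^2\big).
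\]
Also $h^2|\nabla w|^4\le\sigma(x,h|\nabla w|)^2|\nabla w|^2$. By \eqref{key} and \eqref{c1},
\[
h^2\|\nabla u\|_4^4\le C\big(\gamma(h)+h^{2\theta}\big).
\]
At each point, $G\le2|\nabla u-\nabla u_I|$ or $G\le2|\nabla u|$. So for every $\Lambda>1$,
\[
\gamma(h/\Lambda)\le4\|\nabla u-\nabla u_I\|_2^2+16\Lambda^{-2}h^2\|\nabla u\|_4^4\le C_2h^{2\theta}+C_2\Lambda^{-2}\gamma(h),
\]
with $C_2$ independent of $\Lambda$. Fix $\Lambda$ with $C_2\Lambda^{2\theta-2}\le\frac12$. Then $\Gamma(h)=h^{-2\theta}\gamma(h)$ satisfies $\Gamma(h/\Lambda)\le C+\frac12\Gamma(h)$. Since $\Gamma$ is bounded on $[h_1/\Lambda,h_1]$, it is bounded on $(0,h_1]$. Therefore
\[
|\{G>1/h\}|\le h^2\gamma(h)\le Ch^{2+2\theta},
\]
which is (a).
\end{proof}

Below we use the model density of \cite{MPT}, for which $\C A=8\sym A$:
\begin{equation}\label{model}
\W(F)=|F^TF-I|^2\quad\text{if }\det F>0,\qquad \W(F)=+\infty\quad\text{otherwise}.
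\end{equation}

\begin{corollary}\label{cor3d}
Let $N=3$ and $p=2$. Suppose that $\partial\om$ is connected, that $\C$ is constant and isotropic, and that \eqref{lip} holds. For all $f\in L^2(\partial\om)$ and $g\in L^2(\om)$ with zero resultant, $a_h\le Ch$ and $b_h\le Ch^{1/2}$. On the other hand, for every $\theta\in(\frac12,1)$ there are such data, with a compatible load, for which statement {\rm(c)} of Theorem \ref{thiff} is false.
\end{corollary}

\begin{proof}
Let $Q\in\RR$. Subtract from $u_Q$ the Kelvin potential of $Q^Tg$, which lies in $H^2(\om)$. The difference solves the homogeneous Lam\'e system with equilibrated tractions in $L^2(\partial\om)$. By the theorem of Dahlberg, Kenig and Verchota \cite{DKV}, the gradient of such a solution has nontangential maximal function in $L^2(\partial\om)$. As is well known, it then belongs to $L^{2N/(N-1)}(\om)=L^3(\om)$. Since $u_Q$ is linear in $Q$, we get $G\in L^3$. Hence $b_h^2\le Ca_h\le Ch$.

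For the second claim take \eqref{model} and $\om=(-1,1)^2\times(0,1)$. Let $U(x)=|x|^\mu P_\mu(x_3/|x|)$, where $1<\mu<2$ and $P_\mu$ is the Legendre function. Then $U$ is harmonic in $\om$ and smooth on $\overline\om\setminus\{0\}$. Its Hessian is nonzero and homogeneous of degree $\mu-2>-1$.

Put $S=8(\nabla^2U+\Lambda I)$. This corresponds to $g=0$ and $f=Sn\in L^2(\partial\om)$, with $n$ the outer normal. For large $\Lambda$ the matrix $M$ is symmetric and positive definite, so \eqref{comp} holds. The gradient $\nabla u_I=S/8$ lies in $L^{q,\infty}$ only for $q\le3/(2-\mu)$. Choose $\mu$ so close to $1$ that $3/(2-\mu)<2+2\theta$, and apply Theorem \ref{thiff}.
\end{proof}

We turn to exact minimizers. No compatibility is needed for their existence.

\begin{theorem}\label{thexact}
Let $0<\alpha<1$. Suppose that $\partial\om$ is of class $C^{1,\alpha}$ and that $S,\C\in C^{0,\alpha}(\overline\om)$. Suppose also that $D^3\W$ exists on $\overline\om\times\{|F-I|\le\rho\}$ and is uniformly $\alpha$-H\"older in $x$ and uniformly Lipschitz in $F$. Then for small $h$ the functional $\F_h$ attains its minimum. Every minimizer is in $C^{1,\alpha}(\overline\om)$, and its polar pair satisfies
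\[
|R-\bar R|+\|u-u_{\bar R}\|_{C^{1,\alpha}}\le Ch,\qquad\dist(R,\RR_*)\le Ch^{1/(k-1)} .
\]
If \eqref{comp} holds, the minimizer $v$ is unique up to translations, and $\|\nabla v-\nabla v_0\|_{C^{0,\alpha}}\le Ch$.
\end{theorem}

The hypothesis on $S$ holds when $f\in C^{0,\alpha}(\partial\om)$ and $g\in L^\infty(\om)$. One takes $S=\nabla V$, where $-\Delta V=g$ and $\partial_nV=f$.

\begin{proof}
Since $S$ is bounded, we may take $p=1$. This does not change the set of displacements of finite energy.

For $T\in C^{0,\alpha}(\overline\om;\R^{N\times N})$, let $\mathcal GT\in X^2$ be the solution $z$ of
\[
\int\C\nabla z\cdot\nabla\varphi\,dx=\int T\cdot\nabla\varphi\,dx\qquad\text{for all }\varphi\in X^2 .
\]
This is the usual traction problem with datum $T-\skw\langle T\rangle$. The Schauder estimate for it (see \cite{ADN} and \cite[Section 6.4]{Mo}) states that $\|\mathcal GT\|_{C^{1,\alpha}}\le C\|T\|_{C^{0,\alpha}}$. In particular $u_Q=\mathcal G(Q^TS)$ is bounded in $C^{1,\alpha}$ for $Q\in SO(N)$, and $b_h\le Ch$.

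We have
\[
D^2r_h(x,A)=h\int_0^1D^3\W(x,I+thA)[A]\,dt .
\]
So on bounded subsets of $C^{1,\alpha}$, the map $z\mapsto Dr_h(\cdot,\nabla z)\in C^{0,\alpha}$ has Lipschitz constant $O(h)$, and it vanishes at $0$. Hence $z\mapsto u_Q-\mathcal G\,Dr_h(\cdot,\nabla z)$ is a contraction of a fixed ball of $X^2\cap C^{1,\alpha}$. Its fixed point $z_Q$ satisfies
\begin{equation}\label{fix}
\|z_Q-u_Q\|_{C^{1,\alpha}}\le Ch,\qquad\|z_Q-z_{Q'}\|_{C^{1,\alpha}}\le C|Q-Q'| .
\end{equation}
It also satisfies $\int T_h(z_Q)\cdot\nabla\varphi\,dx=\LL(Q\varphi)$ for all $\varphi\in X^2$, and by density for all $\varphi\in X^1$.

Let $(R,u)$ be a polar pair of a $1$-minimizer. Apply Lemma \ref{stab} with $w=z_R$ and $\varphi=u-z_R$. Since $\sigma(x,h|\nabla z_R|)\le Ch$, the last term there is at most $Ch\Psi_h(\varphi)$ by \eqref{norm}. Therefore
\[
J_h(R,u)\ge j_h(R)+\frac{c_1}2\Psi_h(u-z_R),\qquad\text{where } j_h(Q)=J_h(Q,z_Q).
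\]
The function $j_h$ is continuous on $SO(N)$. It follows that $\inf J_h=\min j_h$ is attained, and that for every minimizer $u=z_R$ and $R$ minimizes $j_h$. The general estimates now follow from \eqref{fix} and Theorem \ref{main} with $\delta=0$.

Assume \eqref{comp}. The proof of Theorem \ref{thcomp} gives $R=e^Y$ with $|Y-hZ_0|\le Ch^2$, so \eqref{ident} is $O(h)$ in $C^{0,\alpha}$. Let $R'=e^{Y'}$ belong to another minimizer. Then $D\Phi_{z_R}(Y)=0=D\Phi_{z_{R'}}(Y')$. By uniform convexity and \eqref{fix},
\[
c|Y-Y'|\le|D\Phi_{z_R}(Y')-D\Phi_{z_{R'}}(Y')|\le Ch|Y-Y'| .
\]
Hence $R=R'$ for small $h$.
\end{proof}

The following examples show the limits of these results. In all of them $\W=+\infty$ for $\det F\le0$, and $\W$ satisfies \eqref{lip} and the structural assumptions of \cite{MPT}.

\begin{example}[the order $h$ is attained]\label{exh}
Take \eqref{model} and $\LL(v)=8\int\dv v\,dx$, so that $\nabla v_0=I$. The trace of $F$ is at most the sum of its singular values. Hence $\W(F)-8h\tr F$ is minimized by $F=\lambda I$, where $\lambda>1$ solves $\lambda(\lambda^2-1)=2h$. The dilation $\lambda x$ is therefore a minimizer, and
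\[
\nabla v=\big(1-\tfrac32h+O(h^2)\big)I,\qquad\min\F_h=\min\EE+4N|\om|h+O(h^2).
\]
For fixed skew $Z$, the deformation $\lambda e^{hZ}x$ has energy excess $O(h)$, and its displacement gradient tends to $I+Z$. So the condition $\delta=o(h)$ after Theorem \ref{thcomp} cannot be relaxed to $\delta=O(h)$.
\end{example}

\begin{example}[the lower energy rates are attained]
Let $\om=(0,1)^N$ and $2<q<3$. Take $\W=d^2+d^4$ and $S=2(I+x_1^{-1/q}e_1\otimes e_1)$. The load is compatible, $\nabla u_I=S/2$, $G\in L^{q,\infty}$ and $\min\EE=-\int G^2dx$. Since $S\cdot(Q-I)\le0$ for rotations $Q$, we have $S\cdot(F-I)\le2G\,d(F)$. Thus
\[
\inf\F_h-\min\EE\ge\int\min_{t\ge0}\big((t-G)^2+h^2t^4\big)\,dx\ge\frac1{16}\int\min\{h^2G^4,G^2\}\,dx\ge ch^{q-2},
\]
which matches the bound for $a_h$ in Remark \ref{rates}.
\end{example}

\begin{example}[slow selection of the rotation]\label{exslow}
Let $\om\subset\R^3$ be a ball containing four disjoint balls $B_1,\dots,B_4$. Let $\zeta_i\in C_c^\infty(B_i)$ be even about the centre of $B_i$, and let $\xi_i$ be unit vectors. With $K=\frac12(F^TF-I)$, take
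\[
\W=|K|^2+|K|^4+\nu(x)(\tr K)^3,\qquad f=0,\qquad g=\sum_i\xi_i\Delta^2\zeta_i,
\]
where $\nu$ is smooth and $|\nu|\le\frac16$. Then $\C A=2\sym A$, $M=0$ and $\RR=SO(3)$. With $n_i=Q^T\xi_i$, direct computation gives
\begin{gather*}
u_Q=\sum_i\Big(\tfrac12\nabla(n_i\cdot\nabla\zeta_i)-n_i\Delta\zeta_i\Big),\qquad\dv u_Q=-\frac12\sum_in_i\cdot\nabla\Delta\zeta_i,\\
m(Q)=\text{const}+\frac14\sum_i\int(n_i\cdot\nabla\Delta\zeta_i)^2\,dx .
\end{gather*}

Let $\zeta_4\ne0$ be radial, so that its contribution to $m$ is constant, and let $\xi_4=e_1$. For $i\le3$, obtain $\zeta_i$ by strongly compressing a radial function in a unit direction $\omega_i$. After multiplying by a constant, we have
\[
\int\nabla\Delta\zeta_i\otimes\nabla\Delta\zeta_i\,dx=\lambda_iI+4\,\omega_i\otimes\omega_i .
\]
Choose for $(\xi_i,\omega_i)$ the pairs $(e_1,e_2)$, $(e_2,e_1)$ and $\big(\frac{e_1+e_2}{\sqrt2},\frac{e_2-e_1}{\sqrt2}\big)$. Then
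\[
m(Q)-m_*=Q_{12}^2+Q_{21}^2+\tfrac14(Q_{22}-Q_{11}+Q_{12}-Q_{21})^2 .
\]
Since the first two columns of $Q$ are orthonormal,
\[
|Q_{31}Q_{32}|+|Q_{31}^2-Q_{32}^2|\le C(m(Q)-m_*)^{1/2}.
\]
It follows that $\RR_*=\{I,\operatorname{diag}(-1,-1,1)\}$ and that \eqref{loj} holds with $k=4$.

By \eqref{fix}, uniformly in $Q$,
\[
j_h(Q)=m(Q)+h\int\Big(\E(u_Q)\cdot\nabla u_Q^T\nabla u_Q+\nu\,(\dv u_Q)^3\Big)dx+O(h^2).
\]
The first term in the integrand is odd on each $B_i$, so its integral vanishes. Take $\nu=-\varepsilon\,\partial_3\Delta\zeta_4$ with $\varepsilon>0$ small. By radial symmetry, the second term integrates to $\kappa\,n_4\cdot e_3=\kappa Q_{13}$ for some $\kappa>0$. Hence
\[
j_h(Q)=m(Q)+h\kappa Q_{13}+O(h^2).
\]
The rotation about $e_2$ by the angle $t$ with $Q_{13}=-\sin t$ has $m(Q)-m_*=\frac14(1-\cos t)^2$. Taking $t=(\kappa h)^{1/3}$ gives $\min j_h\le m_*-ch^{4/3}$. On the other hand, $Q_{13}$ vanishes on $\RR_*$, so
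\[
j_h(Q)\ge m_*-\kappa h\dist(Q,\RR_*)-Ch^2 .
\]
Together with Theorem \ref{thexact}, this shows that every minimizer satisfies
\[
ch^{1/3}\le\dist(R,\RR_*)\le Ch^{1/3}.
\]
\end{example}

\begin{example}[no minimizer under the hypotheses of \cite{MPT}]\label{exno}
Let $\om=\{|x_2|<x_1<1\}\subset\R^2$. For $\det F>0$, write $F=Q\left(\begin{smallmatrix}t_1&t_2\\0&t_3\end{smallmatrix}\right)$ with $Q\in SO(2)$ and $t_1,t_3>0$. With $\phi(t)=t^2+t^4$, set
\[
\W(F)=\phi(t_1-1)+\phi(t_3-1)+\phi\big(|t_2|-(t_1-2)^+\big).
\]
This density is smooth near $SO(2)$ and satisfies $\W\ge c|F^TF-I|^2$. Let $S=s(x_1)e_1\otimes e_1$ with $s=(\log(2/x_1))^{1/3}$. Then $S\in H^1(\om)$, so $f=Sn\in L^2(\partial\om)$ and $g=-\dv S\in L^2(\om)$. The load is compatible.

Define $\lambda(x_1)>0$ by $\phi'(\lambda)=hs$. Then $\lambda\in L^4(0,1)$, and $\lambda\to\infty$ as $x_1\to0$. For $y=x+hv$ we have $\partial_1y_1\le t_1$, and therefore
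\begin{equation}\label{lower}
h^2\F_h(v)\ge\int\big(\phi(\lambda)-hs\lambda\big)\,dx .
\end{equation}
The right side is the infimum. To see this, take a bounded function $\zeta$ with $|\zeta'|=1$ a.e., a nonnegative $\chi\in C^1([0,1])$, and
\[
y=\Big(x_1+\int_0^{x_1}\lambda\,dt+\frac1j\chi(x_1)\zeta(jx_2),\ x_2\Big).
\]
As $j\to\infty$, the excess in \eqref{lower} tends to $\int\phi(\chi-(\lambda-1)^+)\,dx$, which can be made arbitrarily small.

Equality in \eqref{lower} would force $\partial_1y=(1+\lambda)e_1$ and $|\partial_2y_1|=(\lambda-1)^+$. The first identity shows that $\partial_2y_1$ does not depend on $x_1$. For small $h$, the second shows that it vanishes for $x_1>\frac12$, and hence in all of $\om$. This is impossible, because $\lambda>1$ near the vertex. Thus $\F_h$ has no minimizer for any small $h>0$.
\end{example}

\end{document}
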